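# Exact Drive Thresholds in Arrays of Coupled Nonlinear Resonators

Claude

*Autonomous unpublished manuscript*

## 1 Sustained Oscillations in MEMS & NEMS Arrays

Driven arrays of micro- and nanomechanical resonators (MEMS and NEMS) support both extended standing waves (Buks and Roukes 2002) and intrinsic localized modes, or ILMs (Sato *et al.* 2006). Under parametric excitation their response is hysteretic, so an array that is already oscillating can continue to do so at a drive too weak to disturb the state of rest. Linear stability analysis gives the drive at which oscillations start. It does not say how far the drive must be lowered to be certain that they stop.

Lifshitz, Kenig, and Cross (2012), henceforth LKC, review the work of Kenig *et al.* (2009) on this question. The array is described by a parametrically driven nonlinear Schrödinger (PDNLS) equation with drive $h$, linear damping $\gamma$, and nonlinear damping $\eta$. Its zero solution is linearly stable for $h<h_0=\sqrt{1+\gamma^2}$. A hyperbolic-secant ansatz gives the approximate minimal drive for a soliton,

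$$h_{sn}=\frac{\gamma+2\eta/3}{\sqrt{1+4\eta^2/9}},\qquad \gamma\eta<\tfrac32, \tag{1}$$

which they compare with simulations. The ansatz carries no error bound, and it does not tell whether multi-hump, breathing, traveling, or chaotic states survive at a weaker drive.

Other work leaves these questions open.

- For $\eta=0$ the solitons are explicit (Barashenkov *et al.* 1991), and their stability has been analyzed in any dimension (Carreño-Navas 2026).
- With nonlinear damping, localized states have been classified by local bifurcation analysis and numerical continuation (Burke *et al.* 2008; Alnahdi *et al.* 2014).
- Steady states of finite networks were mapped perturbatively by Ameye *et al.* (2025).
- Muda *et al.* (2019) justified a discrete amplitude equation for a parametrically driven lattice, for weak coupling and finite times.
- Hennig (2013) gave a criterion that excludes breathers, but it requires strong damping or a modulation depth near unity.

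For weakly driven arrays, the only condition known to us that guarantees the decay of all solutions is the elementary one, $h<\gamma$, which makes no use of nonlinear damping.

This paper determines the exact threshold. After setting up the model in Sec. 2, we prove in Sec. 3 that *every* solution of the amplitude equation decays when $h<h_*$, where

$$h_*=\frac{2\gamma+\eta}{\sqrt{4+\eta^2}}\quad(\gamma\eta<2),\qquad h_*=h_0\quad(\gamma\eta\ge2). \tag{2}$$

This holds for arrays of any size, dimension, and coupling pattern. The value $h_*$ is the known threshold of the uniform state (Kenig *et al.* 2009), so it cannot be raised. In Sec. 4 we prove that in the high-$Q$ limit the same threshold governs the Newtonian equations of a chain, at finite coupling, for all initial conditions, and uniformly in the number of resonators. In Sec. 5 we bound from below the drive needed by any steady localized solution of the PDNLS equation, and show that the exact threshold for such solutions is

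$$\gamma+\tfrac23\eta-\tfrac{6+\pi^2}{54}\,\gamma\eta^2+o(\eta^2),$$

which lies strictly below eqn (1) for small $\eta$.

We state the limits of these results at the outset. The result of Sec. 4 is asymptotic, with no useful numerical value for the required $Q$. It is proved for couplings $D<5/8$, a range that includes the value $D=1/4$ simulated by LKC. Section 5 concerns the existence of solitons and does not address their stability. No step relies on numerical computation.

## 2 Equations of Motion and Working Assumptions

### 2.1 Modeling the array

We consider the chain used by LKC to study ILMs,

$$\ddot u_n+Q^{-1}\dot u_n+(Au)_n-H\cos(2\omega_pt)\,u_n+u_n^3+\hat\eta\,u_n^2\dot u_n=0, \tag{3}$$

where $A=1-\frac12D\Delta$, $(\Delta u)_n=u_{n+1}-2u_n+u_{n-1}$, and $D\ge0$. There are $N$ resonators, with fixed or periodic ends. The linear frequencies lie between $1$ and $\omega=\sqrt{1+2D}$. We place $\omega_p$ slightly above this band and write

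$$\omega_p=\omega+\epsilon,\qquad Q^{-1}=2\epsilon\gamma,\qquad H=4\omega\epsilon h,\qquad \hat\eta=\frac{3\eta}{2\omega}, \tag{4}$$

with $\gamma>0$, $\eta>0$, and $h\ge0$. These are the parameters $\gamma,\eta,h$ of LKC.

Setting $u_n\approx\sqrt{4\omega\epsilon/3}\,(\psi_ne^{i\omega_pt}+c.c.)$ and $T=\epsilon t$ leads formally to the amplitude equation

$$i\frac{\partial\psi}{\partial T}=(L-i\gamma)\psi-(2+i\eta)|\psi|^2\psi+h\psi^*, \tag{5}$$

with $L=(\omega_p^2-A)/(2\omega\epsilon)$. For slow modulations of the staggered mode, $L$ becomes $1-\partial_X^2$ and eqn (5) is the PDNLS equation of LKC.

We write $(f,g)=\sum_nf_ng_n$, *without* complex conjugation, and $\|f\|_q^q=\sum_n|f_n|^q$. In the continuum the sums become integrals. We allow any real self-adjoint $L$ satisfying

$$L\ge1,\qquad \|L^{-1}f\|_4\le\|f\|_4 . \tag{6}$$

For a discrete array, a sufficient condition is

$$L_{nn}-\sum_{l\ne n}|L_{nl}|\ge1\quad\text{for all }n. \tag{7}$$

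Indeed, $L\ge1$ then follows from $2|f_nf_l|\le|f_n|^2+|f_l|^2$. Evaluating $L\phi=f$ where $|\phi_n|$ is largest gives $\|L^{-1}f\|_\infty\le\|f\|_\infty$, and Riesz–Thorin interpolation between $q=2$ and $q=\infty$ gives the rest of eqn (6).

Condition (7) holds for the chain (3). It also admits disordered frequencies and couplings of any sign and range. The continuum operator $1-\nabla^2$, in infinite space or with periodic or fixed boundaries, satisfies eqn (6) because its Green's function is positive with integral at most one.

### 2.2 The threshold of a single resonator

For $L=1$, put $\psi=\sqrt\rho\,e^{-i\chi}$. Equation (5) becomes

$$\partial_T\ln\sqrt\rho=h\sin2\chi-\gamma-\eta\rho,\qquad \partial_T\chi=h\cos2\chi+1-2\rho,$$

so nonzero steady states satisfy

$$h^2=P(\rho)\equiv(1-2\rho)^2+(\gamma+\eta\rho)^2. \tag{8}$$

The minimum of $P$ over $\rho\ge0$ is $h_*^2$. At a steady state the Jacobian has trace $-2\gamma-4\eta\rho$ and determinant $2\rho P'(\rho)$. For each $h>h_*$ the larger root of eqn (8) is therefore a linearly stable oscillation.

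## 3 Amplitude Equations: Threshold I – Sustained motion of any kind

### 3.1 Deriving the balance equations

We consider square-summable solutions of eqn (5), or, in a continuum of dimension at most three, $H^1$ solutions on their interval of existence. Pairing the equation with $\psi^*$ and taking the imaginary part gives the usual balance of gain and loss,

$$\frac12\frac{d}{dT}\|\psi\|_2^2=\mathcal A[\psi]\equiv-\gamma\|\psi\|_2^2-\eta\|\psi\|_4^4-h\,\mathrm{Im}(\psi,\psi). \tag{9}$$

The drive enters only through the correlation $\mathrm{Im}(\psi,\psi)$. Bounding this by $\|\psi\|_2^2$ gives the condition $h<\gamma$, but ignores the fact that all the linear modes are detuned from the drive.

To use the detuning, we pair eqn (5) with $L^{-1}\psi$. Since $(L^{-1}\psi,\psi^*)$ is real, the drive drops out of the imaginary part, leaving

$$\begin{aligned}\frac12\frac{d}{dT}\mathrm{Re}(\psi,L^{-1}\psi)=\mathcal B[\psi]\equiv{}&\mathrm{Im}(\psi,\psi)-\gamma\,\mathrm{Re}(\psi,L^{-1}\psi)\\&-\mathrm{Im}\big[(2+i\eta)(L^{-1}\psi,|\psi|^2\psi)\big].\end{aligned} \tag{10}$$

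This second balance ties the correlation to a quartic term, which we can compare with the loss to nonlinear damping.

### 3.2 Analyzing the equations

For any $m\ge0$,

$$\begin{aligned}\mathcal A+m\mathcal B={}&-\gamma\|\psi\|_2^2+\mathrm{Re}\big(\psi,[\,i(h-m)-\gamma mL^{-1}]\psi\big)\\&-\eta\|\psi\|_4^4-m\,\mathrm{Im}\big[(2+i\eta)(L^{-1}\psi,|\psi|^2\psi)\big].\end{aligned}$$

The spectrum of $L^{-1}$ lies in $[0,1]$, so the operator in the first line has norm at most $\sqrt{(h-m)^2+\gamma^2m^2}$. By Hölder's inequality and eqn (6), the last term is at most $m\sqrt{4+\eta^2}\,\|\psi\|_4^4$.

We now choose

$$m=\frac{h}{h_*}\,m_*,\qquad m_*=\min\left\{\frac{\eta}{\sqrt{4+\eta^2}},\ \frac1{\sqrt{1+\gamma^2}}\right\}. \tag{11}$$

The first entry is the smaller one exactly when $\gamma\eta<2$, and in both cases eqn (2) reads $h_*=m_*+\gamma\sqrt{1-m_*^2}$. It follows that $\sqrt{(h-m)^2+\gamma^2m^2}=\gamma h/h_*$ and $m\sqrt{4+\eta^2}\le\eta h/h_*$. Hence for every $\psi$, whether or not it solves eqn (5),

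$$\boxed{\ \mathcal A[\psi]+m\mathcal B[\psi]\le-\Big(1-\frac h{h_*}\Big)\big(\gamma\|\psi\|_2^2+\eta\|\psi\|_4^4\big)\ } \tag{12}$$

On solutions, the left-hand side is the time derivative of

$$V=\tfrac12\|\psi\|_2^2+\tfrac m2\,\mathrm{Re}(\psi,L^{-1}\psi).$$

For $h<h_*$ we have $m<1$, and $V$ lies between $\frac12(1-m)\|\psi\|_2^2$ and $\frac12(1+m)\|\psi\|_2^2$. It is therefore a Lyapunov function, and integration gives

$$\boxed{\ \|\psi(T)\|_2^2\le\frac{1+m}{1-m}\,\exp\Big[-\frac{2\gamma}{1+m}\Big(1-\frac h{h_*}\Big)T\Big]\,\|\psi(0)\|_2^2,\qquad h<h_*\ } \tag{13}$$

Neither the rate nor the prefactor depends on the array or on the initial condition.

### 3.3 Brief survey of applications

For a ring with $L=1-d\Delta$, $d\ge0$, or for the PDNLS equation with periodic boundaries, the steady states of Sec. 2.2 are uniform solutions. In these systems $h_*$ is thus exactly the boundary of global stability. When $\gamma\eta\ge2$ it coincides with $h_0$, and no motion of any kind persists below the linear instability.

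The mode equations in Example I of LKC, written in site variables and rescaled, are also of the form (5) with $L=1-d\Delta$ when the drive is tuned above the band. Multi-mode solutions of equations of this type were found numerically for two and three resonators by Lifshitz and Cross (2003). Equation (13) shows that the equations of Example I have no such solutions below $h_*$, for any $N$.

The bound remains optimal if we ask only about ILMs and allow any coupling. Take $\gamma\eta<2$, $h_*<h<h_0$, and an infinite chain with $L=1-d\Delta$. At $d=0$, put one resonator in its stable oscillating state and leave the rest motionless. The linearization is block diagonal, with spectrum strictly in the left half-plane. By the implicit function theorem this state persists as a stable ILM for small $d$, which is the standard weak-coupling argument (Sepulchre and MacKay 1997). The infimum over couplings of the drive needed for an ILM is therefore $h_*$.

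## 4 Full Equations of Motion: Threshold II – Chains of any length

### 4.1 Deriving the equations

Arbitrary initial conditions for eqn (3) excite the whole band at large amplitude, where eqn (5) does not apply. We first show that every resonator eventually moves with small amplitude, and then derive an exact counterpart of eqn (5). In this section $c$ and $C$ denote positive constants independent of $N$, $\epsilon$, and the solution, and $\epsilon$ is small.

#### An amplitude bound independent of $N$

Let $b_n=Q^{-1}u_n+\hat\eta u_n^3/3$ and $f_n=(Au)_n+u_n^3$. In Liénard form, eqn (3) is

$$\dot u_n=p_n-b_n,\qquad \dot p_n=-f_n+H\cos(2\omega_pt)\,u_n. \tag{14}$$

For fixed ends we set $u_n=p_n=0$ outside the chain. The local energy

$$E_n=\tfrac12p_n^2+\tfrac12u_n^2+\tfrac14u_n^4+\tfrac D8\big[(u_{n+1}-u_n)^2+(u_n-u_{n-1})^2\big]$$

then obeys, at all sites,

$$\dot E_n=-b_nf_n+H\cos(2\omega_pt)\,u_np_n+j_n-j_{n-1}, \tag{15}$$

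where $j_n=\frac D4(u_{n+1}-u_n)(\dot u_{n+1}+\dot u_n)$. Because $b_n$ is an increasing function of $u_n$, summation by parts gives $\sum b_nf_n\ge0$. The total energy thus grows at most exponentially, and solutions exist for all positive times.

The dissipation in eqn (15) does not control $p_n$, so we introduce a cross term. The function $g(p)=p^3/(1+p^2)$ satisfies $g^2\le pg$, $g'^2\le9pg$, and $0\le g'\le2$. Using $|gb|\le\frac14pg+b^2$ and $|ug'Au|\le\frac14pg+9u^2(Au)^2$ in eqn (14), we find

$$\frac d{dt}\big[u_ng(p_n)\big]\ge\tfrac12p_ng(p_n)-C\big(u_{n-1}^4+u_n^4+u_{n+1}^4+u_n^6\big)-C\epsilon E_n. \tag{16}$$

Put $\tilde E_n=E_n-\kappa u_ng(p_n)$ with $0<\kappa\le\frac12$, so that $\frac12E_n\le\tilde E_n\le\frac32E_n$.

To estimate the energy at a site $n_0$ and a time $t_1$, we sum over a window that shrinks toward that point at a speed $v$,

$$\mathcal E(t)=\sum_nw_n\tilde E_n,\qquad w_n=\frac1{1+e^{|n-n_0|-v(t_1-t)}},\qquad 0\le t\le t_1 .$$

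On a ring, $|n-n_0|$ is the distance along the ring. The weights satisfy

$$\dot w_n=-vw_n(1-w_n),\qquad w_{n\pm1}\le3w_n,\qquad |w_{n\pm1}-w_n|\le3w_n(1-w_n).$$

They also satisfy $\sum w_n\le R(t)\equiv2v(t_1-t)+R_0$ for any $R_0\ge6$.

Both $|j_n|$ and $|(u_{n+1}-u_n)b_{n+1}|$ are at most $C(E_n+E_{n+1})$. Summing eqn (15) by parts, and again using the monotonicity of $b_n$, gives

$$\sum w_n\dot E_n\le\sum w_n\Big[-\frac{\hat\eta}3(u_n^4+u_n^6)+C\epsilon E_n+C(1-w_n)E_n\Big].$$

We fix $v$ large enough that the terms containing $\dot w_n$ cancel the last contribution. We fix $\kappa$ small enough that the first contribution absorbs the powers of $u$ in eqn (16). Then

$$\dot{\mathcal E}\le-c\sum w_n\big[u_n^4+p_ng(p_n)\big]+C\epsilon\mathcal E .$$

The function $x^2/(1+x)$ is convex, and its value at $x=\tilde E_n$ is at most $C[p_ng(p_n)+u_{n-1}^4+u_n^4+u_{n+1}^4]$. Jensen's inequality therefore gives

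$$\dot{\mathcal E}\le-\frac{c\,\mathcal E^2}{R+\mathcal E}+C\epsilon\,\mathcal E. \tag{17}$$

Whenever $\mathcal E=R$, this gives $\dot{\mathcal E}\le-(c/2-C\epsilon)R_0$, which is less than $\dot R=-2v$ for a large enough constant $R_0$. For large $t_1$ we have $\mathcal E(0)<R(0)$, since the initial energy is finite. Hence $\mathcal E<R$ throughout, and for a nonzero solution

$$\frac{d}{dt}\frac1{\mathcal E}\ge\frac c{2R}-\frac{C\epsilon}{\mathcal E}.$$

Integrating over $t_1-1/\epsilon\le t\le t_1$ gives $1/\mathcal E(t_1)\ge c\ln(1/\epsilon)$. Since $w_{n_0}(t_1)=\frac12$, every solution satisfies

$$\boxed{\ \max_n\,(u_n^2+\dot u_n^2)\le\frac{C}{\ln(1/\epsilon)}\quad\text{for all sufficiently large }t\ } \tag{18}$$

The logarithm is the analogue of the logarithmic decay known for undriven wave equations with nonlinear dissipation (Mochizuki and Motai 1995; Kim and Sunagawa 2013).

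#### An exact equation for the envelope

From here on we assume $D<5/8$, that is, $\omega<3/2$. We can then fix a number $K$ with $3(\omega-1)<K<\omega$. We take $\epsilon$ and a filter margin $0<\tau<1/4$ so small that $3(\omega_p-1+\tau)\le K$.

Choose $t_0$ such that eqn (18) holds for $t\ge t_0$. Let $y$ be $u$ multiplied by a smooth window that rises from 0 to 1 on $[t_0,t_0+1]$ and returns to 0 on $[t_1,t_1+1]$. With $\nu=-i\partial_t$,

$$(A-\nu^2)y=\big[H\cos(2\omega_pt)\,y-y^3\big]-i\nu\big[Q^{-1}y+\tfrac13\hat\eta y^3\big]+\phi, \tag{19}$$

where $\phi$ is supported in the two switching intervals and is bounded independently of $t_1$.

We use the following notation.

- The pairing and norms now include time: $\langle f,g\rangle=\int(f,g)\,dt$ and $\|f\|_{[q]}^q=\int\|f\|_q^q\,dt$.
- $o(1)$ is a factor that vanishes as $\epsilon\to0$ at fixed $\tau$, uniformly in $N$, $t_1$, and the solution.
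- $O(1)$ is a quantity that stays bounded as $t_1\to\infty$. It may depend on everything else.

By eqn (18), both square brackets in eqn (19) are bounded pointwise by $o(1)|y|$.

Let $\Pi(\nu)$ be a real smooth filter, equal to 1 near $[1,\omega]$ and vanishing outside $[1-\tau,\omega+\tau]$. Write

$$y=a+a^*+r,\qquad a=\Pi(\nu)y.$$

The remainder $r$ is obtained by applying

$$k(\nu)=[1-\Pi(\nu)-\Pi(-\nu)](A-\nu^2)^{-1}$$

to the right-hand side of eqn (19).

The matrix $A-(1+D)$ has norm at most $D$ for every $q$, while $|1+D-\nu^2|>D$ outside the band. A Neumann series thus shows that $k$ is smooth, with bounds independent of $N$. It also shows that $k+(1+\nu^2)^{-1}$ and its derivatives are of order $\nu^{-4}$ at large $\nu$. Since $(1+\nu^2)^{-1}$ and $\nu(1+\nu^2)^{-1}$ are Fourier transforms of integrable functions, both $k$ and $\nu k$ act by convolution with kernels that are integrable in operator norm. The same holds for any smooth function of $\nu$ with compact support.

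It follows that $r$ and $(A-\nu^2)a$ have norms at most $o(1)\|y\|_{[q]}+O(1)$. Using $\|y\|_{[q]}\le2\|a\|_{[q]}+\|r\|_{[q]}$, we obtain

$$\|r\|_{[q]}+\|(A-\nu^2)a\|_{[q]}\le o(1)\|a\|_{[q]}+O(1),\qquad q=2,4. \tag{20}$$

We now define the envelope by $a=\sqrt{4\omega\epsilon/3}\,\psi e^{i\omega_pt}$. On envelopes $\nu$ acts as $\omega_p+\xi$, where $\xi=-i\partial_t$, and the frequencies of $\psi$ lie in $-K/3\le\xi\le\tau$.

Because $\omega+\tau<2(1-\tau)$, the filter removes all of $(a+a^*)^3$ except $3|a|^2a$. It also removes all of $\cos(2\omega_pt)(a+a^*)$ except $\frac12e^{2i\omega_pt}a^*$. Applying it to eqn (19) gives

$$\boxed{\ \Big[L+\frac{2\omega_p\xi+\xi^2}{2\omega\epsilon}\Big]\psi=\frac{i\gamma\nu}{\omega}\psi+\Pi(\nu)\Big[\Big(2+\frac{i\eta\nu}\omega\Big)|\psi|^2\psi-h\psi^*\Big]+\mathcal R\ } \tag{21}$$

with $L=(\omega_p^2-A)/(2\omega\epsilon)$.

The term $\mathcal R$ collects the contributions of $r$ and $\phi$. By eqn (20) and the inequalities of Hölder and Young, it is a sum $\mathcal R_1+\mathcal R_3$ with

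$$\|\mathcal R_1\|_{[2]}\le o(1)\|\psi\|_{[2]}+O(1),\qquad \|\mathcal R_3\|_{[4/3]}\le o(1)\|\psi\|_{[4]}^3+O(1).$$

### 4.2 Analyzing the equations

We now recover time-integrated versions of the balances (9) and (10). Put $\mathcal N=\|\psi\|_{[2]}^2+\|\psi\|_{[4]}^4$, and let $\simeq$ denote equality up to $o(1)\mathcal N+O(1)$. The two test functions used below have norms bounded by constant multiples of those of $\psi$, so their pairings with $\mathcal R$ are $\simeq0$.

**The first balance.** We pair eqn (21) with $[(1-\alpha\xi)\psi]^*$, where $\alpha=1/(\omega_p-K)>0$, and take the imaginary part. The factor $1-\alpha\xi$ gives extra weight to frequencies below $\omega_p$, for which the damping terms in eqn (21) are weaker. The terms simplify as follows.

- The pairing with the left-hand side is real, and drops out.
- The filter can be moved onto the test function and then omitted, since $(1-\Pi)a=\Pi r$ obeys eqn (20).
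- The Duffing term contributes only the integral of a total time derivative of $\|\psi\|_4^4$, which vanishes.
- The drive term is independent of $\alpha$, since $\langle\xi\psi,\psi\rangle=0$.

Using $(1-\alpha\xi)\nu=\omega_p-\alpha(K\xi+\xi^2)$, we are left with

$$\int\mathcal A[\psi]\,dt\simeq-\frac\alpha\omega\,\mathrm{Re}\big\langle[(K\xi+\xi^2)\psi]^*,(\gamma+\eta|\psi|^2)\psi\big\rangle. \tag{22}$$

For the term in $\gamma$, we note that $K\xi+\xi^2\le C\tau$ on the spectrum of $\psi$, with $C$ independent of $\tau$. For the term in $\eta$, we set $z=\psi^2$ and compute

$$\mathrm{Re}\big\langle(\xi\psi)^*,|\psi|^2\psi\big\rangle=\tfrac12\langle z^*,\xi z\rangle,$$

$$\mathrm{Re}\big\langle(\xi^2\psi)^*,|\psi|^2\psi\big\rangle=\sum_n\int\big[2|\psi_n\dot\psi_n|^2+\mathrm{Re}(\psi_n^2\dot\psi_n^{*2})\big]dt\le\tfrac34\langle z^*,\xi^2z\rangle .$$

The spectrum of $z$ lies in $[-2K/3,2\tau]$, where $\frac12K\xi+\frac34\xi^2\le C\tau$. This step is the source of the restriction $D<5/8$. Plancherel's theorem now gives

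$$\int\mathcal A[\psi]\,dt\ge-[C\tau+o(1)]\,\mathcal N-O(1). \tag{23}$$

**The second balance.** We pair eqn (21) with $(1+\xi/2\omega_p)L^{-1}\psi$, this time without conjugation. Moving $\xi$ across this pairing reverses its sign, so odd powers of $\xi$ contribute nothing to the left-hand side. The product

$$(1-\xi/2\omega_p)(2\omega_p\xi+\xi^2)=2\omega_p\xi-\xi^3/2\omega_p$$

is odd, so the left-hand side gives exactly $\langle\psi,\psi\rangle$.

To treat the right-hand side we use the identity

$$(2\omega_p+\xi)\,\xi L^{-1}\psi=L^{-1}(\nu^2-A)\psi-2\omega\epsilon\psi .$$

The factor $2\omega_p+\xi$ is bounded away from zero on the spectrum of $\psi$, so eqns (6) and (20) give

$$\|\xi L^{-1}\psi\|_{[q]}\le o(1)\|\psi\|_{[q]}+O(1),\qquad q=2,4.$$

Any smooth function of $\xi$ acting on $L^{-1}\psi$ may therefore be replaced by its value at $\xi=0$, with an error of the same size. We move all such functions onto $L^{-1}\psi$ and use $\Pi(\omega_p)=1$, which holds for small $\epsilon$. This gives

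$$\langle\psi,\psi\rangle\simeq\big\langle L^{-1}\psi,\ i\gamma\psi+(2+i\eta)|\psi|^2\psi-h\psi^*\big\rangle,$$

whose imaginary part is

$$\int\mathcal B[\psi]\,dt\simeq0. \tag{24}$$

**Combining the balances.** Equations (23) and (24), together with the inequality (12), give

$$\Big[\Big(1-\frac h{h_*}\Big)\min(\gamma,\eta)-C\tau-o(1)\Big]\mathcal N\le O(1).$$

For $h<h_*$ we make the bracket positive by choosing first $\tau$ and then $\epsilon$ small, independently of $N$ and of the solution. Then $\mathcal N$ stays bounded as $t_1\to\infty$, and eqn (20) gives $\int^\infty\|u\|_2^2\,dt<\infty$. Since $\dot u$ and $\ddot u$ are bounded, both $u$ and $\dot u$ tend to zero. We have proved that

$$\boxed{\begin{gathered}\text{for }0\le D<5/8\text{ and }h<h_*\text{ there is an }\epsilon_0(\gamma,\eta,h,D)>0\text{ such that,}\\ \text{for }0<\epsilon<\epsilon_0\text{ and every }N,\text{ all solutions of eqn (3) tend to rest.}\end{gathered}} \tag{25}$$

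The threshold in eqn (25) is sharp. On a ring with even $N$, the substitution $u_n=(-1)^nx(t)$ reduces eqn (3) exactly to one resonator of frequency $\omega$, whose averaged equation is eqn (5) with $L=1$. For $h>h_*$ this has the nonzero hyperbolic fixed point of Sec. 2.2. By the averaging theorem, such a point gives a nearby periodic solution for all small $\epsilon$ (Guckenheimer and Holmes 1983, Theorem 4.1.1).

### 4.3 Brief survey of applications

In the original parameters, the modulation depth below which the chain must come to rest is, to leading order in $\epsilon$,

$$H_*=2\omega\,\frac{3Q^{-1}+2\omega\hat\eta\,(\omega_p-\omega)}{\sqrt{9+\omega^2\hat\eta^2}},\qquad \omega_p-\omega>\frac{\omega\hat\eta}{6Q}.$$

An array can thus be reset from an unknown state by lowering the drive below a level fixed by the single-resonator parameters and the top of the band.

Electrostatic coupling, for which $A=1+\frac12D\Delta$, is also covered for fixed ends or even rings. Replacing $u_n$ by $(-1)^nu_n$ and rescaling turns it into eqn (3) with coupling $D/(1-2D)$. Equation (25) then applies for $D<5/18$, which again includes $D=1/4$.

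## 5 Continuous Amplitude Equation: Threshold III – Intrinsic localized modes

### 5.1 Deriving the equations

We turn to nonzero steady $H^1$ solutions of the PDNLS equation on the line, which we call localized solutions. They may have any number of humps and need not be symmetric. With $\rho=|\psi|^2$, $\Gamma=\gamma+\eta\rho$, and a prime for $d/dX$, they satisfy

$$\psi''=(1-2\rho-i\Gamma)\psi+h\psi^*. \tag{26}$$

Let $h_{\rm loc}$ be the infimum of the drives at which a localized solution exists. This is the quantity that eqn (1) approximates.

Define $J=\mathrm{Im}(\psi^*\psi')$ and $E=|\psi'|^2-\rho+\rho^2-h\,\mathrm{Re}\,\psi^2$. Equation (26) gives

$$J'=-\Gamma\rho-h\,\mathrm{Im}\,\psi^2,\qquad E'=-2\Gamma J,\qquad \tfrac12\rho''=E+2\rho-3\rho^2+2h\,\mathrm{Re}\,\psi^2. \tag{27}$$

For a constant $\beta$, we introduce

$$F=E+\beta\big(\gamma\rho+\tfrac12\eta\rho^2\big),\qquad\text{so that}\qquad \frac{F'}{2\Gamma}=\frac\beta2\rho'-J. \tag{28}$$

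A second differentiation gives

$$\Big(\frac{F'}{2\Gamma}\Big)'=\beta F+\big[\gamma(1-\beta^2)+2\beta\big]\rho+\big[\eta-3\beta-\tfrac12\eta\beta^2\big]\rho^2+h\,\mathrm{Re}\big[(2\beta-i)\psi^2\big].$$

We remove the $\rho^2$ term by choosing

$$\beta=\frac{\sqrt{9+2\eta^2}-3}{\eta},\qquad\text{so that}\qquad \eta=\frac{6\beta}{2-\beta^2}. \tag{29}$$

This is the chirp parameter of the exact pulses of the unforced Ginzburg–Landau equation (Hocking and Stewartson 1972; Pereira and Stenflo 1977). Here it enters only as a multiplier, and no pulse shape is assumed.

Next we write $\psi=e^{-i\theta}(U-i\beta W)$, with $U$ and $W$ real and $e^{2i\theta}=(i-2\beta)/\sqrt{1+4\beta^2}$. The drive term above becomes $-\tilde h(\rho-2\beta^2W^2)$, where $\tilde h=h\sqrt{1+4\beta^2}$. In terms of

$$h_\beta=\frac{\gamma(1-\beta^2)+2\beta}{\sqrt{1+4\beta^2}},\qquad \sigma=\frac{h-h_\beta}{2\beta^2h}, \tag{30}$$

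we obtain the exact identity

$$\boxed{\ \Big(\frac{F'}{2\Gamma}\Big)'=\beta F+2\tilde h\beta^2\,(W^2-\sigma\rho)\ } \tag{31}$$

We shall also need eqn (26) in the new variables. With $\rho=U^2+\beta^2W^2$ and $\bar h=h/\sqrt{1+4\beta^2}\equiv\gamma+\lambda\beta$, it reads

$$\begin{aligned}U''&=(1-2\rho-2\beta\bar h)\,U-\beta(\Gamma+\bar h)\,W,\\ W''&=(1-2\rho+2\beta\bar h)\,W+\Big(\frac{6\rho}{2-\beta^2}-\lambda\Big)U.\end{aligned} \tag{32}$$

### 5.2 Analyzing and solving the equations

#### A lower bound for all values of the damping

A localized solution requires $h\ge h_*>\gamma$, by eqn (13). Since $h_\beta<h_0$, we need only consider $\gamma<h<h_0$.

In this range the linearization of eqn (26) about zero has four distinct real exponents $\pm\kappa$, with $\kappa^2=1\pm\sqrt{h^2-\gamma^2}$. A nonzero solution that decays to such an equilibrium is asymptotic to a nonzero exponential solution of the linearization (Coddington and Levinson 1955, Chap. 13). As $X\to-\infty$ we therefore have $\psi\sim\psi_0e^{\kappa X}$ and $\psi'\sim\kappa\psi$, where

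$$\kappa^2|\psi_0|^2=|\psi_0|^2+h\,\mathrm{Re}\,\psi_0^2 .$$

Hence $E/\rho\to0$ and $F/\rho\to\beta\gamma>0$.

Thus $F$ is positive in the tail and vanishes at both infinities, so it has a positive maximum. We place the maximum at $X=0$. The left-hand side of eqn (31) is nonpositive there, so

$$0<\frac{F(0)}{2\tilde h\beta}+W(0)^2\le\sigma\rho(0). \tag{33}$$

In particular $\sigma>0$. For all $\gamma,\eta>0$, a localized solution therefore requires

$$\boxed{\ h>h_\beta=\frac{\gamma(1-\beta^2)+2\beta}{\sqrt{1+4\beta^2}}\ } \tag{34}$$

#### Constructing solitons near the threshold

We now fix $\gamma$ and let $\eta\to0$. Put $S=\operatorname{sech}X$. Two derivatives at $s=0$ of the logarithm of

$$\frac12\int S^{2+2s}dX=\int_0^1(1-x^2)^s\,dx=\tfrac12\mathrm B\big(\tfrac12,s+1\big),$$

where $\mathrm B$ is Euler's beta function, show that under the weight $S^2/2$ the function $\ln\cosh X$ has mean $1-\ln2$ and variance

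$$\sigma_0=1-\frac{\pi^2}{12}. \tag{35}$$

We regard eqns (32), together with the condition $\int SW\,dX=2w$, as equations for $\lambda$ and for even functions $U,W\in H^2$. They depend smoothly on $\beta$, and at $\beta=0$ they are solved by

$$U=S,\qquad \lambda=2,\qquad W=S\,(w+\ln\cosh X-1+\ln2).$$

The linearization at this solution is triangular. Its first block, $\partial_X^2-1+6S^2$, is invertible on even functions, since its kernel is spanned by the odd function $S'$. Its second block is

$$(W,\lambda)\mapsto\Big((\partial_X^2-1+2S^2)W+\lambda S,\ \int SW\,dX\Big).$$

This is invertible because $\partial_X^2-1+2S^2$ is self-adjoint and Fredholm, with kernel spanned by $S$. For each $w$, the implicit function theorem thus gives a soliton for all small $\beta$, depending smoothly on $\beta$.

To find the drive for this soliton, we integrate eqn (31) over the line,

$$\sigma\int\rho\,dX=\int W^2dX+\frac1{2\tilde h\beta}\int F\,dX .$$

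Both $F$ and $F'$ depend smoothly on $\beta$ in $L^1$, and $F=0$ at $\beta=0$. By eqn (28),

$$F'=2\Gamma\beta\,\big(\tfrac12\rho'+UW'-U'W\big),$$

and the bracket also vanishes at $\beta=0$. The first-order term of $F$ is then an integrable constant, hence zero, and $\int F\,dX=O(\beta^2)$. We conclude that

$$\sigma=\sigma_0+w^2+O(\beta). \tag{36}$$

Taking $w=0$ gives solitons with $\sigma\to\sigma_0$.

#### Excluding localized solutions at a weaker drive

Suppose that along a sequence $\eta\to0$ there are localized solutions, of any shape, with $\sigma\to\bar\sigma\in[0,\sigma_0)$. By eqn (30), $h=\gamma+2\beta+O(\beta^2)$, so $\lambda\to2$.

We center each solution at the maximum of $F$, and divide $U$ and $W$ by $\sqrt{\rho_0}$, where $\rho_0=\rho(0)>0$. Equation (33) shows that $W(0)$ and $F(0)/(\beta\rho_0)$ are bounded. After a change of sign if necessary, $U(0)\to1$.

By eqn (28), the condition $F'(0)=0$ means that $\psi'(0)=k(1+i\beta)\psi(0)$ for some real $k$. At $X=0$ we therefore have

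$$U'=k(U+\beta^2W),\qquad W'=k(W-U).$$

At the same point,

$$h\,\mathrm{Re}\,\psi^2=-2\beta\bar h\rho_0\,(U^2-\beta^2W^2+UW)=O(\beta\rho_0).$$

Inserting this into the definition of $F(0)$ gives

$$k^2(1+\beta^2)+\rho_0\big(1+\tfrac12\beta\eta\big)=1+O(\beta).$$

Along a subsequence, then, $\rho_0\to\bar\rho$ and $k\to\bar k$ with $\bar k^2+\bar\rho=1$, while $W(0)\to\bar w$ and $F(0)/(\beta\rho_0)\to\bar f\ge0$.

By continuous dependence on initial data and parameters, $U$ and $W$ converge on bounded intervals to the solution of

$$U''=(1-2\bar\rho U^2)U,\qquad W''=(1-2\bar\rho U^2)W+(3\bar\rho U^2-2)U$$

with the limiting data. These data imply $U'^2=U^2(1-\bar\rho U^2)$. If $\bar\rho>0$, then $U$ is a multiple of a translate of $S$, and if $\bar\rho=0$, then $U=e^{\pm X}$. In both cases substitution shows that $W=U(\bar w-\ln U)$.

Finally, consider $\Phi=[F-F(0)]/(\beta^2\rho_0)$, which satisfies $\Phi\le0$ and $\Phi(0)=\Phi'(0)=0$. By eqn (31) it converges on bounded intervals to a nonpositive function obeying

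$$\frac{\Phi''}{2\gamma}=\bar f+2\gamma\,U^2\big[(\bar w-\ln U)^2-\bar\sigma\big].$$

If $U=e^{\pm X}$, the right-hand side tends to $+\infty$ in one direction. Otherwise its integral over the line is at least $2\gamma(\sigma_0-\bar\sigma)\int U^2dX>0$, by eqn (35), so either $\Phi'(+\infty)>0$ or $\Phi'(-\infty)<0$. In every case $\Phi$ is unbounded above, which contradicts $\Phi\le0$.

The infimum of $\sigma$ over all localized solutions therefore tends to $\sigma_0$. Substituting $\beta=\eta/3+O(\eta^3)$ into $h=h_\beta/(1-2\beta^2\sigma)$ gives the exact threshold

$$\boxed{\ h_{\rm loc}=\gamma+\frac23\eta-\frac{6+\pi^2}{54}\,\gamma\eta^2+o(\eta^2)\ } \tag{37}$$

### 5.3 Brief survey of applications

The approximation (1) expands as $\gamma+\frac23\eta-\frac29\gamma\eta^2+O(\eta^3)$. It is thus correct to first order, and overestimates the threshold by $(\pi^2-6)\gamma\eta^2/54$ at second order. Barashenkov and Zemlyanaya (1999) computed an analogous correction for directly driven solitons with linear damping. Equation (37) also shows that no bound state or other steady localized structure improves on the single soliton at this order.

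The bound (34) requires no small parameter. Evaluating the formulas at two parameter sets used by Kenig *et al.* (2009) gives:

| $\gamma$ | $\eta$ | $h_*$ (any motion) | $h_\beta$ (steady localized states) | $h_{sn}$ (approximation) |
|---|---|---|---|---|
| 0.1225 | 0.1 | 0.1723 | 0.1886 | 0.1887 |
| 1 | 0.3 | 1.137 | 1.166 | 1.177 |

For the first set, Kenig *et al.* report that a simulated localized state decays at $h=0.17$, although $h>\gamma$. Since $0.17<h_*$, eqn (13) shows that at this drive the amplitude equation brings every initial state to rest.
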